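\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vect}{vec}
\newcommand{\R}{\mathbb R}
\newcommand{\hs}[1]{\|#1\|_{\mathcal S}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{\bf When Can Estimated Factors Be Treated as Observed?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the whole path of estimated factors has asymptotically the same law, in total variation, as its infeasible counterpart. Such a result applies to second-step procedures all at once, with no regularity conditions on the procedures. For a functional time series with $K$ factors, unknown loadings and Gaussian noise of unknown covariance, we construct scores that reproduce the $K$-dimensional sufficient series up to a change of coordinates. The factors may follow any ergodic process with finite variance that is identified from autocovariances. The loadings must lie in the range of the noise covariance, and no smaller power of that operator suffices. For an $N$-dimensional panel with factor strength $\nu$, a smooth factor density and correlated non-Gaussian errors, ordinary principal components are within distance of order $(N+T)/(\nu\sqrt T)$ of those of the common component. No estimator improves on this order. In particular, the Bai--Ng condition $\sqrt T/N\to0$ for linear regression justifies every use of the estimated factors.
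\end{abstract}

\noindent{\it Keywords:} Asymptotic sufficiency, curve data, generated regressors, principal components, total variation, weak factors

\noindent{\it JEL Classification:} C14, C32, C38, C55

\section{Introduction}

Factor models are nearly always used in two steps. A few series are first extracted from a large panel or from a sequence of curves. They are then handed to a time series method that was designed for observed data. The value of the dimension reduction depends on whether that method still behaves as its theory predicts.

For large panels this question has been studied one method at a time. \citet{bn06} show that least squares on principal components has its usual limit if $\sqrt T/N\to0$, and \citet{bn08} treat extremum estimators. \citet{gp14} describe the bias when the ratio does not vanish. For linear regression with weaker loadings, the corresponding conditions are given by \citet{bn23} and \citet{juy25}. Inference on individual factor values is developed by \citet{bai03} and \citet{fyz24}, and score-driven dynamics by \citet{bd26}.

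Less is known for functional time series. \citet{byz10} estimate the space that carries the dynamics from a cumulative autocovariance operator. \citet{os} turn this into an identified factor model. Assuming that the scores follow a vector autoregression, they prove parametric rates and consistent selection of the dimension and the lag order. They leave open distributional theory, long memory, and nonparametric models for the factors.

We ask whether the estimated and the infeasible series have almost the same \emph{law} on $\R^{TK}$, jointly with any other variables used in the second step. If they do, then sizes, powers, coverage probabilities, selection probabilities and limit distributions all carry over. We obtain four results.

First, for curves with Gaussian noise, the generalized least squares scores are sufficient for the factor path, but they depend on unknown infinite-dimensional parameters. We construct feasible scores whose total variation distance from them tends to zero (Theorem~\ref{t1}). No autoregressive structure, mixing condition or eigenvalue decay is assumed. Inference on nonlinear or long-memory factor dynamics thereby becomes a problem about an observed $K$-variate series. Second, the one condition linking loadings and noise cannot be weakened on the scale of powers of the noise covariance (Theorem~\ref{t2}). Third, for panels we bound the total variation error of unmodified principal components in finite samples (Theorem~\ref{t3}). The bound vanishes under the rate conditions that \citet{juy25} use for linear regression. Fourth, its order is optimal among all estimators, for every relation between $N$, $T$ and the factor strength (Theorem~\ref{t4}).

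These statements do not follow from rates of convergence. In both settings the sum over time of the squared estimation errors may diverge. What helps is that centered noise has no first-order effect on a smooth density, as noted by \citet{chesher} for a single observation. Lemma~\ref{l2} gives a dimension-free version for dependent paths, in which errors of size $o(T^{-1/4})$ are invisible. This rate is familiar from semiparametric estimation \citep{newey}. The main further difficulty is that the estimation errors depend on the factors, since the loadings come from the same sample. Comparing experiments in total variation is the approach of \citet{lecam}; see \citet{gn06} for autoregressions and \citet{meister} for functional regression. We know of no earlier result of this kind for estimated factor paths.

Section~\ref{s2} introduces the functional model, Section~\ref{s3} contains the estimators and theorems, and Section~\ref{s4} concludes. All proofs are in the appendix.

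Throughout, $H$ is a separable real Hilbert space such as $L^2([a,b])$. We write $|\cdot|$ for the norm of a vector, $\|\cdot\|$ for the operator norm, $\hs{\cdot}$ for the Hilbert--Schmidt norm of an operator, matrix or tensor, and $x\otimes y$ for the operator $f\mapsto\langle y,f\rangle x$. Adjoints are starred. The total variation distance between the laws of $X$ and $X'$ is $d(X,X')$. The symbol $W$ denotes a collection of side variables with values in a standard Borel space. It may depend on $T$ and may contain both observed outcomes and latent quantities. We put
\[
d_W(X,X')=d\big((X,W),(X',W)\big).
\]

\section{The Approximate Functional Factor Model}\label{s2}

Consider curves
\begin{equation}\label{m1}
Y_t=\mu+\Psi F_t+\epsilon_t,\qquad t=1,\dots,T,
\end{equation}
where $\Psi:\R^K\to H$ collects orthonormal loading functions. In a single curve the noise along the loadings does not average out, so $F_t$ itself cannot be recovered. The right benchmark is the best $K$-variate series $G_t$ available when the parameters are known. We work with the representation
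\begin{equation}\label{m2}
Y_t=\mu+\Psi G_t+u_t
\end{equation}
and connect it to \eqref{m1} in Proposition~\ref{p1}.

Some smoothness is needed, since any continuous perturbation of a discrete law is at distance one from it. We call a law on $\R^n$ \emph{$L$-smooth} if it has a density $p=e^\ell$ with $\ell\in C^4$ and
\begin{equation}\label{smooth}
\hs{\partial_v\nabla^k\ell(x)}\le L^{k+1}|v|\qquad\text{for all }x,v\in\R^n,\quad k=1,2,3.
\end{equation}
Translates of such a law are $L$-smooth, and so is the conditional law of any set of coordinates given the others.

\begin{assumption}\label{a1}
Representation \eqref{m2} holds, and:
\begin{itemize}
\item[(a)] There is a bounded operator $B:H\to\R^K$ with $B\Psi=I$ and $Bu_t=0$.
\item[(b)] The $u_t$ are i.i.d.\ and centered, with trace-class covariance $\Sigma$ and $E\langle u_t,f\rangle^8\le c\langle\Sigma f,f\rangle^4$ for all $f\in H$. For each $T$, $(u_1,\dots,u_T)$ is independent of $((G_t)_{t\ge1},W)$.
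\item[(c)] $(G_t)$ is stationary, ergodic and centered with finite variance. With $\Gamma_\tau=E[G_tG_{t-\tau}']$, the matrix $\sum_{\tau=1}^{q_0}\Gamma_\tau\Gamma_\tau'$ is positive definite.
\item[(d)] The conditional law of $G=(G_1,\dots,G_T)$ given $W$ is $L$-smooth, with $L$ fixed.
\end{itemize}
\end{assumption}

Part (a) places $u_t$ in a closed complement of the loading space, which need not be orthogonal to it. Part (b) is stronger than the martingale difference condition of \citet{os}. Part (c) keeps the autocovariance identification and drops the autoregression.

Part (d) holds if the log density is a sum over $t$ of functions of boundedly many neighboring dates, with uniformly bounded derivatives of orders two to four. The derivative tensors are then banded with bounded entries. It also holds after composing such a sum with a linear map of bounded norm. With presample values placed in $W$, this covers vector autoregressions and fractional integration of order $d\ge0$ with Gaussian, logistic or Student innovations. For the last two it covers nonlinear autoregressions whose regression function has four bounded derivatives. Outcomes generated by regressions of the same types can be added to $W$.

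With Gaussian noise, no smoothness of the factor law is needed at all.

\begin{proposition}\label{p1}
In \eqref{m1}, let $(F_t)$ satisfy the conditions of Assumption~\ref{a1}(c), and let $W$ contain $(F_t)$. Let the $\epsilon_t$ be i.i.d.\ $N(0,\Sigma_\epsilon)$ and independent of $W$. Suppose that
\begin{equation}\label{range}
\Psi=\Sigma_\epsilon\Phi\quad\text{for some }\Phi:\R^K\to H.
\end{equation}
Then Assumption~\ref{a1} holds with $B=(\Phi^*\Psi)^{-1}\Phi^*$ and $G_t=B(Y_t-\mu)=F_t+B\epsilon_t$. The conditional law of $(Y_1,\dots,Y_T)$ given $(G,W)$ depends only on $G$ and $(\mu,\Psi,\Sigma_\epsilon)$.
\end{proposition}

These are the scores of \citet{bartlett}. By the last statement, they contain everything that the curves reveal about the factors. The orthogonal projection scores used by \citet{os} equal $\Psi^*(Y_t-\mu)=G_t+\Psi^*u_t$, so in general they carry additional noise. Condition \eqref{range} says that the loadings are smoother than the noise. It is automatic in finite dimension with nonsingular noise, the setting of \citet{pb87}.

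\section{Estimation}\label{s3}

\subsection{Estimation of the sufficient scores}

For a window $\mathcal I$ of $n$ consecutive dates, let $\widehat\mu_{\mathcal I}$ be the sample mean and
\[
\widehat C_\tau=\frac1n\sum_{t,\,t-\tau\in\mathcal I}(Y_t-\widehat\mu_{\mathcal I})\otimes(Y_{t-\tau}-\widehat\mu_{\mathcal I}).
\]
As in \citet{byz10} and \citet{os}, let $\widehat\Psi_{\mathcal I}$ collect $K$ leading orthonormal eigenfunctions of $\widehat D=\sum_{\tau=1}^{q_0}\widehat C_\tau\widehat C_\tau^*$. Define the ridge weights
\[
\widehat B_{\mathcal I}=\widehat\Psi_{\mathcal I}^*\big(\widehat C_0+n^{-1/2}I\big)^{-1}.
\]
The scores are computed in three steps. An inverse that does not exist is replaced by zero.

\medskip\noindent\textbf{Step 1:} Blocks. Put $j_0=\lfloor(\log_2T)/5\rfloor$, $m=2^{j_0}$ and $J=\lfloor\log_2T\rfloor-1$. Let $\mathcal I_j=(2^j,2^{j+1}]$ for $j_0\le j<J$, and $\mathcal I_J=(2^J,T]$. Compute $\widehat B_j=\widehat B_{(0,2^j]}$ for $j_0\le j\le J$. Compute $\widehat\mu,\widehat\Psi,\widehat B$ on $\mathcal I_J$.

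\medskip\noindent\textbf{Step 2:} Scores. Set
\[
f_t=(\widehat B_j\widehat\Psi)^{-1}\widehat B_j(Y_t-\widehat\mu),\qquad t\in\mathcal I_j.
\]
For $t\le m$, use $\widehat B$ in place of $\widehat B_j$.

\medskip\noindent\textbf{Step 3:} Randomization. Draw $K\times K$ matrices $A_j$ and $K$-vectors $a_j,b_t$ with independent standard normal entries. With $\kappa_1=T^{-0.54}$ and $\kappa_2=T^{-0.52}$, define
\[
\mathcal R(x;A,a,b)_t=\begin{cases}(I+\kappa_1A_j)x_t+\kappa_2a_j,&t\in\mathcal I_j,\\ x_t+T^{-1/8}b_t,&t\le m,\end{cases}
\]
and return $\widehat G=\mathcal R(f;A,a,b)$.

\medskip
No date is discarded. The weights for each block $\mathcal I_j$ come from earlier data, and Step~3 masks the small dependence that remains. Masking by added noise is an idea from adaptive data analysis \citep{dwork}.

\begin{theorem}\label{t1}
Under Assumption~\ref{a1} there are a random matrix $R$, invertible with probability tending to one, and a random vector $r$ such that
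\[
d_W\big((R\widehat G_t+r)_{t\le T},\,(G_t)_{t\le T}\big)\to0
\]
and $\|\widehat\Psi-\Psi R\|+|\widehat\mu-\mu-\Psi r|=O_P(T^{-1/2})$.
\end{theorem}

The map $x\mapsto Rx+r$ reflects the usual indeterminacy of factor coordinates. For measurable statistics $\varphi_T$ that are invariant under invertible affine changes of these coordinates, the theorem gives
\begin{equation}\label{transfer}
\sup_{\varphi_T}\ d\big(\varphi_T(\widehat G,W),\,\varphi_T(G,W)\big)\to0 .
\end{equation}
In the setting of Proposition~\ref{p1}, the convergence holds jointly with the true factor path.

The sufficient scores still exist when the loadings lie only in the range of $\Sigma_\epsilon^{1/2}$. For one loading $\psi=\Sigma_\epsilon^{1/2}\theta$ and injective $\Sigma_\epsilon$, they equal $F_t$ plus independent $N(0,|\theta|^{-2})$ noise. It may then be impossible to reproduce them, even if the noise covariance is known. In the next statement $\psi$ is not normalized.

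\begin{theorem}\label{t2}
There are an injective $\Sigma_\epsilon$ and a scalar process $(F_t)$ satisfying Assumption~\ref{a1}(c) for which model \eqref{m1}, with independent Gaussian noise and $\mu=0$, has the following property. For every sequence of possibly randomized estimators $\widehat G\in\R^T$ there is a fixed loading $\psi$, lying in the range of $\Sigma_\epsilon^a$ for every $0<a<1$, such that for all random scalars $R$ and $r$,
\[
\limsup_{T\to\infty}d_W\big((R\widehat G_t+r)_{t\le T},(G_t)_{t\le T}\big)=1,\qquad W=(F_t).
\]
\end{theorem}

\subsection{Principal components in large panels}

In a large panel the noise does average out, and the benchmark is the factor itself. Write the $T\times N$ data matrix as
\[
Y=F\Lambda'+\mathcal E,
\]
where $F$ is $T\times K$. Let $[YY']_K$ be the part of the spectral decomposition of $YY'$ that belongs to its $K$ largest eigenvalues. It determines these eigenvalues and, up to signs, the principal component estimates of the factors.

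\begin{assumption}\label{a2}
Conditionally on $W$, the matrix $\Lambda$ is fixed, the law of $F$ on $\R^{TK}$ is $L$-smooth, and $\vect\mathcal E=Me$. Here $M$ is fixed, and $e$ is independent of $F$ and has at most countably many independent entries with mean zero, variance one and fourth moment at most $c$.
\end{assumption}

For $\nu>0$, let $\pi$ be the probability that at least one of the following inequalities fails:
\begin{equation}\label{good}
\Lambda'\Lambda\succeq\nu I,\qquad\|M\|\le c,\qquad F'F\succeq(T/c)I,\qquad\|\mathcal E\|^2\le c(N+T).
\end{equation}
The errors may be heteroskedastic and correlated over both indices. The last inequality is standard; see \citet[Assumption A1]{bn23}. The factors need not be stationary, so trends, unit roots and explosive roots are allowed. Their strengths may differ arbitrarily.

\begin{theorem}\label{t3}
Under Assumption~\ref{a2}, for all $N$, $T$ and $K$,
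\[
d_W\big([YY']_K,\ F\Lambda'\Lambda F'\big)\le C\sqrt K\,\frac{N+T}{\nu\sqrt T}+\pi,
\]
where $C$ depends only on $c$ and $L$.
\end{theorem}

The leading eigenvectors of $F\Lambda'\Lambda F'$, scaled by $\sqrt T$, are the true factors under the principal component normalization, called pseudo-true by \citet{juy23}. Any statistic computed from the estimated factors and $W$ therefore has nearly the law that it has with these true factors. No invariance is required.

For fixed $K$ and strong factors, $\nu\asymp N$, the first term is of order $\sqrt T/N+1/\sqrt T$. For $\nu\asymp N^\alpha$ it vanishes exactly when $\sqrt T/N^\alpha\to0$ and $N^{1-\alpha}/\sqrt T\to0$, which together force $\alpha>1/2$. These are the rate conditions under which \citet[Theorem 2]{juy25} obtain a centered limit for linear regression. They are also necessary for the stronger conclusion, whichever estimator is used.

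\begin{theorem}\label{t4}
There are absolute constants $c,c_0,T_0>0$ with the following property. For all $T\ge T_0$, $N\ge1$ and $\nu\ge1$ there are two models with $K=1$ that satisfy Assumption~\ref{a2} with $L=2$, have $\pi\le e^{-c_0T}$, and give the same law to $Y$, while their factors obey
\[
d\big(\Span F^{(0)},\Span F^{(1)}\big)\ge c_0\min\Big\{1,\frac{N+T}{\nu\sqrt T}\Big\}.
\]
Hence every estimator of $\Span F$ based on $Y$ has total variation error at least half this large in one of the two models.
\end{theorem}

\subsection{Practical guidance}

\paragraph{Number of factors.} Replacing $K$ by an estimate adds at most $\Pr(\widehat K\ne K)$ to the distances above. Under Assumption~\ref{a1} one may count the eigenvalues of the full-sample $\widehat D$ that exceed $T^{-1/2}$. The $K$th has a positive limit. The next is $O_P(T^{-1})$, because by Lemma~\ref{l4} the operator $[\widehat C_1,\dots,\widehat C_{q_0}]$ is within $O_P(T^{-1/2})$ of one of rank at most $K$.

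\paragraph{Inference and forecasting.} By \eqref{transfer}, an affine-invariant test, lag selector or bootstrap interval that is valid for the observed series $G$ is valid for $\widehat G$, with the same limiting power or coverage. If $\varphi$ is an affine-equivariant forecast rule with $\varphi(G)=O_P(1)$, Theorem~\ref{t1} gives
\[
\widehat\mu+\widehat\Psi\varphi(\widehat G)=\mu+\Psi\varphi(R\widehat G+r)+O_P(T^{-1/2}),
\]
and the leading term has asymptotically the law of the infeasible forecast.

\paragraph{Limits.} Total variation controls probabilities and bounded losses. Unbounded losses need uniform integrability in addition. The smoothness condition excludes outcomes whose conditional law jumps as a function of the target series. An outcome variable should also be left out of the panel, so that the errors remain conditionally centered.

\section{Conclusion}\label{s4}

Under the conditions above, estimated factors can stand in for their infeasible counterparts without a separate analysis of each second step. For curves, the loadings and the noise covariance cost nothing asymptotically when the range condition holds. For panels, principal components attain the best possible order.

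Three questions remain. The first is whether the blocks and the randomization can be removed from Theorem~\ref{t1}. The second is how far the errors may depend on the factors. The third is inference on the loading functions, which our results do not address.

\appendix
\section{Technical Appendix}

\subsection{Notations and Definitions}

The letter $C$ denotes constants that may change from line to line. We use repeatedly that a common Markov kernel cannot increase $d$, and that $d$ is at most the expected distance between conditional laws.

For the functional model put $P=I-\Psi B$. Then $P\Psi=0$, $Pu_t=u_t$ and $\Sigma B^*=0$. Fix a window $\mathcal I$ of length $n$, omit it from the notation, and let $\bar u$ be the mean of $u_t$ over it. For a bounded operator $S$ from $H$ to a Hilbert space, define
\[
\Upsilon_\tau=P\widehat C_\tau-1_{\{\tau=0\}}\Sigma,\qquad
\omega(S)=\sqrt n\Big(|S\bar u|+\sum_{\tau=0}^{q_0}\hs{S\Upsilon_\tau}\Big),\qquad
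g^2=1+\frac1n\sum_{t\in\mathcal I}|G_t|^2 .
\]
Let $C_\tau$ be the population autocovariance operators. By Assumption~\ref{a1}(c), $D=\sum_{\tau=1}^{q_0}C_\tau C_\tau^*$ has the same range as $\Psi$. We call the window \emph{regular} if $\max_{0\le\tau\le q_0}\hs{\widehat C_\tau-C_\tau}\le\eta_0$. By continuity of spectral projections, we can fix $\eta_0$ so small that on regular windows the $K$th eigenvalue of $\widehat D$ is at least half that of $D$, and
\[
\|P\widehat\Psi\|=\|P(\widehat\Psi\widehat\Psi^*-\Psi\Psi^*)\widehat\Psi\|\le1/2 .
\]
Then $\|(B\widehat\Psi)^{-1}\|\le2$, since $\Psi B\widehat\Psi=\widehat\Psi-P\widehat\Psi$. On a regular window let $\lambda=n^{-1/2}$ and
\begin{gather*}
\widetilde\Psi=\widehat\Psi(B\widehat\Psi)^{-1},\qquad\Delta=\widetilde\Psi-\Psi=P\widetilde\Psi,\\
\beta^*=(\widehat B\widetilde\Psi)^{-1}\widehat B,\qquad S_\lambda=\lambda^{1/2}\Sigma^{1/2}(\Sigma+\lambda I)^{-1}.
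\end{gather*}
Note that $B\widetilde\Psi=\beta^*\widetilde\Psi=I$.

\subsection{Proof of Proposition \ref{p1}}

The matrix $\Phi^*\Psi=\Phi^*\Sigma_\epsilon\Phi$ is positive definite, since $\Sigma_\epsilon\Phi$ is injective. Put $u_t=P\epsilon_t$. Then \eqref{m2} and (a) hold. The cross-covariance of $u_t$ and $B\epsilon_t$ is $P\Sigma_\epsilon B^*=P\Psi(\Phi^*\Psi)^{-1}=0$, so these Gaussian sequences are independent. This gives (b) and the last assertion. Adding independent i.i.d.\ noise preserves ergodicity and the autocovariances at nonzero lags, which gives (c). Given $W$, the $G_t$ are independent $N(F_t,(\Phi^*\Psi)^{-1})$, so (d) holds with $L^2=\|\Phi^*\Psi\|$. \qed

\subsection{Auxiliary Lemmas}

In Lemmas \ref{l1}--\ref{l3}, $X$ has an $L$-smooth density $p$ on $\R^n$ and $C$ is absolute. Lemmas \ref{l4} and \ref{l5} hold under Assumption~\ref{a1}. The proofs follow those of the theorems.

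\begin{lemma}\label{l1}
For $k=2,3$ and every $k$-tensor $A$, we have $\int|\langle A,\nabla^kp\rangle|\le CL^k\hs A$. For all $a,b\in\R^n$, we have $\int|\partial_a^2\partial_b^2p|\le CL^4|a|^2|b|^2$.
\end{lemma}

\begin{lemma}\label{l2}
Let $Z=\sum_i\xi_i$ be a finite or $L^2$-convergent sum of independent centered vectors, independent of $X$. Then
\[
d(X+Z,X)\le C\Big(L^2\hs{\Cov Z}+L^4\sum_iE|\xi_i|^4\Big).
\]
\end{lemma}

\begin{lemma}\label{l3}
If $V:\R^n\to\R^n$ is Lipschitz and $\hs{\nabla V}\le a$ almost everywhere, then
\[
d(X+V(X),X)\le L\big(E|V(X)|^2\big)^{1/2}+2a .
\]
In particular, $d(N(v,\Gamma),N(0,I))\le|v|+3\hs{\Gamma-I}$.
\end{lemma}

\begin{lemma}\label{l4}
For every window and every fixed $S$, $\ E[\omega(S)^4\mid(G_t)]^{1/4}\le Cg\hs{S\Sigma^{1/2}}$.
\end{lemma}

\begin{lemma}\label{l5}
On a regular window, $\hs{S\Delta}\le Cn^{-1/2}\omega(S)$ for every $S$, and
\[
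\hs\beta\le C(1+\omega(I)),\qquad n^{1/4}\hs{\Sigma^{1/2}\beta}\le C(1+\omega(I))\big(\omega(S_\lambda)+\hs{S_\lambda\Psi}\big).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{t1}}

\paragraph{Summable accuracy of the weights.}
Let $B_j=(\widehat B_j\Psi)^{-1}\widehat B_j$ and $\sigma_j=\hs{B_j\Sigma^{1/2}}$, with $\sigma_j=\infty$ if the inverse does not exist. These depend only on $Y_1,\dots,Y_{2^j}$. By the ergodic theorem, almost surely the windows $(0,2^j]$ are regular for all large $j$ and their values of $g$ are bounded.

Index the window quantities by $j$, so that $\lambda_j=2^{-j/2}$. For $x>0$,
\[
\sum_j\frac{\lambda_jx}{(x+\lambda_j)^2}\le\sum_j\min\Big\{\frac x{\lambda_j},\frac{\lambda_j}x\Big\}\le C .
\]
Thus $\sum_jS_{\lambda_j}^2\preceq CI$, and $\sum_j(\hs{S_{\lambda_j}\Sigma^{1/2}}^2+\hs{S_{\lambda_j}\Psi}^2)\le C(\tr\Sigma+K)$. By Lemma~\ref{l4} and the Cauchy--Schwarz inequality, both
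\[
\sum_j(1+\omega_j(I))^2\big(\omega_j(S_{\lambda_j})+\hs{S_{\lambda_j}\Psi}\big)^2\quad\text{and}\quad\sum_j2^{-j/2}(1+\omega_j(I))^2
\]
have finite conditional expectation given $(G_t)$, so they are finite almost surely. The second sum and Lemma~\ref{l5} give $\beta_j^*\Psi=I-\beta_j^*\Delta_j\to I$. Since $B_j=(\beta_j^*\Psi)^{-1}\beta_j^*$, the first sum and Lemma~\ref{l5} then give
\begin{equation}\label{sum}
\sum_{j\ge j_0}2^{j/2}\sigma_j^2\to0\quad\text{almost surely as }T\to\infty .
\end{equation}

\paragraph{Removing the noise.}
Put $X_t=G_t$ for $t\le m$ and $X_t=G_t+B_ju_t$ for $t\in\mathcal I_j$. We claim that
\begin{equation}\label{XG}
d_W(X,G)\to0 .
\end{equation}
Fix $\eta\in(0,1)$. Replace $B_j$ and $\sigma_j$ by zero from the first $j$ at which $\sum_{i=j_0}^j2^{i/2}\sigma_i^2>\eta$. By \eqref{sum}, this changes $X$ with probability tending to zero. The modified $B_j$ still depends only on dates up to $2^j$.

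Let $X^{(j)}$ agree with the modified $X$ up to the end of $\mathcal I_j$ and with $G$ afterwards, and let $X^{(j_0-1)}=G$. Condition on $W$, on the $G_t$ with $t\le T$ outside $\mathcal I_j$, and on $u_1,\dots,u_{2^j}$. Then $B_j$ is fixed, and $X^{(j)}$ and $X^{(j-1)}$ are fixed and equal outside $\mathcal I_j$. On $\mathcal I_j$ the law of $G$ is $L$-smooth, and the $B_ju_t$ are centered, mutually independent and independent of $G$. They satisfy $E|B_ju_t|^2=\sigma_j^2$ and, by \eqref{mom} below, $E|B_ju_t|^4\le C\sigma_j^4$. As $|\mathcal I_j|\le3\cdot2^j$, Lemma~\ref{l2} bounds the conditional distance by
\[
C(2^{j/2}\sigma_j^2+2^j\sigma_j^4)\le2C\,2^{j/2}\sigma_j^2 .
\]
Taking expectations and summing over $j$ gives $\limsup d_W(X,G)\le2C\eta$. This proves \eqref{XG}.

\paragraph{Alignment.}
From now on $\Delta,\beta,\bar u$ refer to the window $\mathcal I_J$, whose length is at least $T/2$. Let $R=B\widehat\Psi$, and let $r$ be the mean of $G_t$ over $\mathcal I_J$. By stationarity this window is regular with probability tending to one, and $g=O_P(1)$. Lemmas \ref{l4} and \ref{l5}, with $\|S_\lambda\|\le1/2$, give
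\[
\|\Delta\|+|\bar u|=O_P(T^{-1/2}),\qquad\|\beta\|=O_P(1),\qquad\hs{\Sigma^{1/2}\beta}=O_P(T^{-1/4}).
\]
Since $\widehat\Psi=(\Psi+\Delta)R$ is an isometry, $R$ is within $O_P(T^{-1/2})$ of an orthogonal matrix. Together with $\widehat\mu=\mu+\Psi r+\bar u$, this proves the second assertion of the theorem.

For $t\le m$ we have $Rf_t=\beta^*(Y_t-\widehat\mu)=(I-\beta^*\Delta)(G_t-r)+\beta^*(u_t-\bar u)$, and $u_t$ is independent of $\beta$. Hence
\begin{equation}\label{first}
\sum_{t\le m}|Rf_t+r-X_t|^2=O_P(mT^{-1/2})=O_P(T^{-0.3}).
\end{equation}
For $t\in\mathcal I_j$,
\begin{equation}\label{later}
Rf_t=(I+B_j\Delta)^{-1}(X_t-r-B_j\bar u).
\end{equation}
Given $(G_t)$, the operators $B_{j_0},\dots,B_J$ are independent of the errors in $\mathcal I_J$. We may therefore use Lemmas \ref{l4} and \ref{l5} with $S=B_j$. By \eqref{sum}, $\sum_j\sigma_j\le Cm^{-1/4}$ with probability tending to one. It follows that
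\begin{equation}\label{align}
\sum_{j=j_0}^J\big(\hs{B_j\Delta}+|B_j\bar u|\big)=O_P(T^{-1/2}m^{-1/4})=O_P(T^{-0.55}).
\end{equation}

\paragraph{Masking the alignment errors.}
By \eqref{later}, with probability tending to one, $R\widehat G+r=\mathcal R(X;\widetilde A,\widetilde a,\widetilde b)$, where
\begin{align*}
I+\kappa_1\widetilde A_j&=(I+\kappa_1RA_jR^{-1})(I+B_j\Delta)^{-1},\\
\widetilde a_j&=Ra_j-\kappa_2^{-1}\big\{\kappa_1\widetilde A_jr+(I+\kappa_1\widetilde A_j)B_j\bar u\big\},\\
\widetilde b_t&=Rb_t+T^{1/8}(Rf_t+r-X_t).
\end{align*}
Condition on $G$, the errors and $W$. The pairs $(\widetilde A_j,\widetilde a_j)$ and the vector $\widetilde b$ are then independent. By \eqref{align}, uniformly in $j$, $\widetilde A_j$ is Gaussian with mean $O_P(T^{-0.01})$ and covariance $I+O_P(T^{-1/2})$. Given $\widetilde A_j$ as well, $\widetilde a_j$ is Gaussian with covariance $RR'$ and mean $(1+\|A_j\|)O_P(T^{-0.02})$. By \eqref{first}, $\widetilde b$ is Gaussian with mean of norm $O_P(T^{-0.025})$. Its covariance differs from $I$ by $O_P(\sqrt{m/T})$ in Hilbert--Schmidt norm.

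There are at most $\log_2T$ blocks. By the Gaussian bound in Lemma~\ref{l3}, the conditional distance between $(\widetilde A,\widetilde a,\widetilde b)$ and $(A,a,b)$ tends to zero in probability, and hence in mean. Therefore
\[
d_W\big(R\widehat G+r,\ \mathcal R(X;A,a,b)\big)\to0 .
\]

\paragraph{Removing the randomization.}
Since $(A,a,b)$ is independent of everything else, \eqref{XG} lets us replace $X$ by $G$ in the last display. Finally, apply Lemma~\ref{l3} given $(W,A,a,b)$ to the affine map $V(x)=\mathcal R(x;A,a,b)-x$. Jensen's inequality gives
\[
d_W\big(\mathcal R(G;A,a,b),G\big)\le C\big(T\kappa_1^2+T\kappa_2^2+mT^{-1/4}\big)^{1/2}\to0 .
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{t2}}

Take $H$ infinite-dimensional, and let $\Sigma_\epsilon$ have eigenbasis $(v_k)$ with eigenvalues $\lambda_k=1/(k\log^2(k+1))$. Let $F_t=\varsigma w_t+z_t$, where $w_t=(-1)^t$, $\varsigma$ is a fair random sign, and the $z_t$ are independent standard normals. This process is stationary and ergodic, with $\Gamma_1=-1$. Put a prior on the loading:
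\[
\psi=\sum_k\lambda_k^{1/2}\theta_kv_k,\qquad\theta_k\sim N(0,\gamma_k)\text{ independent},\qquad\gamma_k=k^{-2}\log^2(k+1).
\]
Since $\sum_k\gamma_k\lambda_k^{1-2a}<\infty$ for $a<1$, almost every $\psi$ lies in all the stated ranges. The data are equivalent to the vectors $y_k=\theta_kF+e_k\in\R^T$, with independent $e_k\sim N(0,I)$.

Let $\mathcal D(x)$ be the squared distance from $F$ to $\Span(\mathbf1,w,x)$. Note that $\mathcal D(Rx+r\mathbf1)\ge\mathcal D(x)$. With $b_\infty=|\theta|^2$, the vector $F-\varsigma w-\frac{b_\infty}{1+b_\infty}(G-\varsigma w)$ is $N(0,I/(1+b_\infty))$ given $\theta$. So for each $\theta$ the inequality
\begin{equation}\label{test}
\mathcal D(x)\le\frac T{1+b_\infty}+\sqrt T(\log T)^{1/4}
\end{equation}
holds for $x=G$ with probability tending to one.

Let $k_T=\lceil\sqrt T(\log T)^{3/2}\rceil$ and $b=\sum_{k\le k_T}\theta_k^2$. Then
\begin{equation}\label{tails}
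T\sum_{k>k_T}\gamma_k\asymp\sqrt{T\log T},\qquad T^2\sum_{k>k_T}\gamma_k^2=o(\sqrt T).
\end{equation}
Let $\mathcal A$ be generated by $\varsigma$, the estimator's randomization, and $(\theta_k,y_k)_{k\le k_T}$. Given $\mathcal A$, the vector $\xi=F-E[F\mid\mathcal A]$ is $N(0,I/(1+b))$. Let $\Pi$ be the orthogonal projection onto $\Span(\mathbf1,w,\widehat G,E[F\mid\mathcal A])$. Then
\[
\mathcal D(\widehat G)\ge|\xi|^2-|\Pi\xi|^2 .
\]

Let $\mathbb P$ be the joint law of $F$, the generators of $\mathcal A$, and $(y_k)_{k>k_T}$ under the prior. Let $\mathbb Q$ be the law in which these last vectors are replaced by independent $N(0,I)$ vectors. Under $\mathbb P$ they are conditionally independent $N(0,I+\gamma_kFF')$, so
\[
\mathrm{KL}(\mathbb P\,\|\,\mathbb Q)=\frac12\sum_{k>k_T}E\big[\gamma_k|F|^2-\log(1+\gamma_k|F|^2)\big]\le\frac{E|F|^4}4\sum_{k>k_T}\gamma_k^2=o(\sqrt T).
\]
Under $\mathbb Q$, $\Pi$ and $\xi$ are independent given $\mathcal A$, so $|\Pi\xi|^2$ is stochastically dominated by $\chi_4^2$. The entropy inequality $E_{\mathbb P}f\le\mathrm{KL}(\mathbb P\|\mathbb Q)+\log E_{\mathbb Q}e^f$, with $f=|\Pi\xi|^2/4$, gives $E_{\mathbb P}|\Pi\xi|^2=o(\sqrt T)$. Therefore
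\[
\mathcal D(\widehat G)\ge\frac T{1+b}-O_P(\sqrt T)\ge\frac T{1+b_\infty}+\frac{T(b_\infty-b)}{(1+b_\infty)^2}-O_P(\sqrt T).
\]
By \eqref{tails} and Chebyshev's inequality, $T(b_\infty-b)$ is of exact order $\sqrt{T\log T}$ in probability. Thus the prior average of the probability that $\widehat G$ satisfies \eqref{test} tends to zero. By Fatou's lemma, that probability has lower limit zero for almost every $\theta$. For such a $\theta$, the events \eqref{test} give the claim. \qed

\subsection{Proof of Theorem \ref{t3}}

We argue conditionally on $W$ and average at the end. We may assume the first two inequalities in \eqref{good}, as otherwise the conditional value of $\pi$ is one. Put
\[
\delta=\frac{N+T}{\nu\sqrt T},\qquad s=\frac13\sqrt{T/c},\qquad\rho=\frac{c(N+T)}{\nu s^2}=\frac{9c^2\delta}{\sqrt T}.
\]
We may also assume $\sqrt K\delta\le1$ and $\rho\le1/12$, since the bound is otherwise trivial for large $C$. With $Q=\Lambda'\Lambda$,
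\[
YY'=GQG'+\Omega,\qquad G=F+Z,\quad Z=\mathcal E\Lambda Q^{-1},\quad\Omega=\mathcal E(I-\Lambda Q^{-1}\Lambda')\mathcal E' .
\]

\paragraph{Noise along the loadings.}
We have $\vect Z=M_1e$ with $\|M_1\|^2\le c^2/\nu$. Let $\xi_i$ be $e_i$ times the $i$th column of $M_1$. Then $\hs{\Cov Z}\le c^2\sqrt{TK}/\nu$ and $\sum_iE|\xi_i|^4\le c\|M_1\|^2\hs{M_1}^2\le c^5TK/\nu^2$. Lemma~\ref{l2} gives
\begin{equation}\label{GF}
d(G,F)\le C\sqrt K\delta .
\end{equation}

\paragraph{An exact factorization.}
Fix $\mathcal E$ with $\|\mathcal E\|^2\le c(N+T)$, so that $\|\Omega\|\le\rho\nu s^2$. Regard $G$ as a variable on the open set where its smallest singular value $\sigma_K(G)$ exceeds $s$. The $K$th eigenvalue of $A=GQG'+\Omega$ is at least $\nu s^2$, and all later ones are at most $\rho\nu s^2$. Hence the leading eigenspace $\mathcal U$ depends smoothly on $G$.

Let $\Pi_G$ be the orthogonal projection onto the columns of $G$. Each $x\in\mathcal U$ equals $Ay$ with $|y|\le|x|/(\nu s^2)$, so
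\[
|(I-\Pi_G)x|=|(I-\Pi_G)\Omega y|\le\rho|x| .
\]
Thus $|\Pi_Gx|\ge|x|/2$ on $\mathcal U$. There is therefore a unique $T\times K$ matrix $U$ with columns in $\mathcal U$ and $G'U=I$. It is smooth in $G$ and satisfies $\|U\|\le2/s$. Also $\|UG'\|\le2$, because $\Pi_GUG'=\Pi_G$. Define
\[
V=\Omega UQ^{-1},\qquad X=G+V=AUQ^{-1},\qquad\Theta=U'V .
\]
Then $\|V\|\le2\rho s$ and $\|\Theta\|\le1/3$. Moreover $U'AU=(I+\Theta)Q$ and $\Theta Q=Q\Theta'$. Since the columns of $U$ form a basis of $\mathcal U$,
\begin{equation}\label{fact}
[A]_K=AU(U'AU)^{-1}U'A=X(I+\Theta)^{-1}QX'=\widetilde XQ\widetilde X',
\end{equation}
where $\widetilde X=X(I+\Theta)^{-1/2}$ and the root is defined by its power series. With $h(z)=((1+z)^{-1/2}-1)/z$,
\begin{equation}\label{Vt}
\widetilde V:=\widetilde X-G=V+(GU'+VU')\,V\,h(\Theta).
\end{equation}

\paragraph{Derivative bounds.}
Let $G^+=(G'G)^{-1}G'$. From $G'X=G'G(I+G^+V)$ and $\|G^+V\|\le2\rho$ we get
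\[
\|(G'X)^{-1}\|\le2/s^2,\qquad\|(G'X)^{-1}G'\|\le2/s,\qquad U=X(G'X)^{-1}.
\]
Differentiate in a direction $\dot G$ with $\hs{\dot G}=1$:
\begin{equation}\label{dU}
\dot U=(I-UG')(\dot G+\Omega\dot UQ^{-1})(G'X)^{-1}-U\dot G'U .
\end{equation}
This gives $\hs{\dot U}\le10/s^2+6\rho\hs{\dot U}$. Hence $\hs{\dot U}\le20/s^2$ and $\hs{\dot V}\le20\rho$. Multiplying \eqref{dU} on the right by $G'$ gives $\hs{\dot UG'}\le C/s$.

Say that a matrix function of $G$ has order $a$ if its operator norm is at most $Ca$ and its derivative in each such direction has Hilbert--Schmidt norm at most $Ca/s$. Orders multiply under products. We have shown that $U$, $UG'$ and $V$ have orders $1/s$, $1$ and $\rho s$. So $\Theta$ and $VU'$ have order $\rho$, and $h(\Theta)$ has order $1$ by its power series. By \eqref{Vt}, $\widetilde V$ has order $\rho s$.

\paragraph{Conclusion.}
Let $V_0=\chi\widetilde V$ with $\chi(G)=\min\{1,(\sigma_K(G)/s-1)_+\}$, extended by zero. The function $\chi$ is $s^{-1}$-Lipschitz. Thus $V_0$ is Lipschitz on $\R^{TK}$, with
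\[
\hs{V_0}\le C\sqrt K\rho s,\qquad\hs{\nabla V_0}\le C\rho\sqrt{TK}+C\rho\sqrt K .
\]
Both bounds are at most $C\sqrt K\delta$. Given $\mathcal E$, the law of $G$ is a translate of that of $F$, so Lemma~\ref{l3} applies. Setting $V_0=0$ when $\|\mathcal E\|^2>c(N+T)$, we obtain
\[
d(G+V_0(G),G)\le C\sqrt K\delta .
\]
On the event \eqref{good} we have $\|Z\|\le\sqrt\rho\,s$ and $\sigma_K(G)\ge2s$. Then $\chi=1$, and by \eqref{fact}, $[YY']_K$ is the image of $G+V_0(G)$ under $x\mapsto xQx'$. Combining this with \eqref{GF} proves the theorem. \qed

\subsection{Proof of Theorem \ref{t4}}

Suppose that the $F_t$ are i.i.d.\ normal with ratio of mean to standard deviation $\varrho>0$. The event $\{T\bar F^2\le\sum_t(F_t-\bar F)^2\}$ depends only on $\Span F$. Its probability is $h(\varrho\sqrt T)$, where $h(a)=\Pr(|a+z|\le\chi_{T-1})$ and $z$ is an independent standard normal. With $\phi$ the normal density,
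\[
-h'(a)=E[\phi(\chi_{T-1}-a)-\phi(\chi_{T-1}+a)]\ge0,\qquad a\ge0 .
\]
Since $\chi_{T-1}-\sqrt T$ is tight, $-h'$ is bounded below by a positive constant on $|a-\sqrt T|\le1$ for large $T$. So for the ratios $1$ and $\varrho$, the laws of $\Span F$ are at distance at least a constant times $\min\{1,\sqrt T|\varrho-1|\}$.

\emph{Case $N\le T$.} Let $\Lambda=\sqrt\nu\,v$ with $|v|=1$, and let $W$ be trivial. In the first model $F\sim N(\mathbf1,I)$ and $\mathcal E$ has independent standard normal entries. The second has factor $F+\mathcal Ev/\sqrt\nu$ and errors $\mathcal E(I-vv')$, which are independent of it. The data are the same. The second ratio is $\varrho=(1+1/\nu)^{-1/2}\le1-1/(4\nu)$, and $\sqrt T/\nu\ge(N+T)/(2\nu\sqrt T)$.

\emph{Case $N>T$.} Use $n=\min\{N,\lfloor\nu T\rfloor\}\ge T$ columns and set the others to zero. Put $\theta=2\nu/n$ and $\varepsilon=1/(\theta T)\le1/2$. Take independent $z_1,z_2\sim N(\mathbf1,I_T)$ and $\zeta_1,\zeta_2\sim N(0,I_n)$. The vectors
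\[
\widetilde\zeta_1=\frac{\zeta_1+\sqrt\varepsilon\,\zeta_2}{\sqrt{1+\varepsilon}},\qquad\widetilde\zeta_2=\frac{\zeta_2-\sqrt\varepsilon\,\zeta_1}{\sqrt{1+\varepsilon}}
\]
are again independent and standard normal, and
\[
Y:=\sqrt\theta\,z_1\zeta_1'+\frac{z_2\zeta_2'}{\sqrt T}=\sqrt{\frac\theta{1+\varepsilon}}\,(z_1+\varepsilon z_2)\widetilde\zeta_1'+\frac{(z_2-z_1)\widetilde\zeta_2'}{\sqrt{T(1+\varepsilon)}} .
\]
In each expression take the last term as the error. The first model has $F=z_1$, $W=(z_2,\zeta_1)$ and $e=\zeta_2$. The second has $F=z_1+\varepsilon z_2$, $W=(z_2-z_1,\widetilde\zeta_1)$ and $e=\widetilde\zeta_2$. In both, $F$ is conditionally Gaussian with covariance at least $I/2$. The second ratio is $\varrho=(1+\varepsilon)/\sqrt{1+\varepsilon^2}\ge1+\varepsilon/2$. Thus $\sqrt T(\varrho-1)\ge n/(4\nu\sqrt T)$, which is at least $\frac18\min\{1,(N+T)/(\nu\sqrt T)\}$.

In all four models, \eqref{good} fails with probability exponentially small in $T$ once $c$ is a large absolute constant. This follows from chi-square tail bounds and, in the first case, from the Gaussian bound $\Pr(\|\mathcal E\|>\sqrt N+2\sqrt T)\le e^{-T/2}$. The last assertion of the theorem is the triangle inequality. \qed

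\subsection{Proof of Lemma \ref{l1}}

By scaling take $L=1$. From $1=\int p(x+v)\,dx\ge E\exp(\langle\nabla\ell(X),v\rangle-|v|^2/2)$, the score is sub-Gaussian. In particular $E[\nabla\ell\,\nabla\ell']\preceq I$ and $E\langle\nabla\ell,v\rangle^4\le C|v|^4$. The ratio $\partial_a^2\partial_b^2p/p$ is a sum of products of directional derivatives of $\ell$, and those of order at least two are bounded by \eqref{smooth}. H\"older's inequality gives the last assertion.

For a vector field $V$ put $\mathsf DV=\dv(pV)/p=\dv V+\langle\nabla\ell,V\rangle$. If $V$ is smooth with compact support, integration by parts gives the standard identities
\begin{equation}\label{div}
E[\mathsf DV]=0,\qquad E(\mathsf DV)^2=E\big[\tr(\nabla V\,\nabla V)-V'\nabla^2\ell\,V\big]\le E\hs{\nabla V}^2+E|V|^2 .
\end{equation}
By cutoff and mollification, \eqref{div} extends to locally Lipschitz $V$ for which the right side is finite.

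We may take $A$ symmetric. For $k=2$ use $V=A\nabla\ell$. Then $\mathsf DV=\langle A,\nabla^2p\rangle/p$, and \eqref{div} bounds its second moment by $2\hs A^2$. For $k=3$ let $A_i$ be the slices of $A$, and use
\[
V_i=\langle A_i,\nabla^2p\rangle/p=\langle A_i,\nabla^2\ell+\nabla\ell\,\nabla\ell'\rangle .
\]
Then $\mathsf DV=\langle A,\nabla^3p\rangle/p$, and $E|V|^2\le2\hs A^2$ by the case $k=2$. By \eqref{smooth}, $|\nabla V_i|\le\hs{A_i}+2|A_i\nabla\ell|$, so $E\hs{\nabla V}^2\le9\hs A^2$. Apply \eqref{div} again. \qed

\subsection{Proof of Lemma \ref{l2}}

Take $L=1$. It suffices to treat finite sums, since total variation is lower semicontinuous under weak convergence. On $L^1(\R^n)$ define the commuting operators $\mathsf T_if(x)=Ef(x-\xi_i)-f(x)$. For $\theta\in[0,1]$, each $I+\theta\mathsf T_i$ is convolution with a probability measure, and so is a contraction. Let $\mathsf Q_\theta=\prod_i(I+\theta\mathsf T_i)$, and let $\mathsf Q_\theta^{(i)}$ omit the $i$th factor. Then $\mathsf Q_1p$ is the density of $X+Z$. Since $\mathsf Q_\theta^{(i)}=\mathsf Q_\theta-\theta\mathsf Q_\theta^{(i)}\mathsf T_i$,
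\[
\frac{\partial}{\partial\theta}\mathsf Q_\theta p=\sum_i\mathsf Q_\theta^{(i)}\mathsf T_ip=\mathsf Q_\theta\sum_i\mathsf T_ip-\theta\sum_i\mathsf Q_\theta^{(i)}\mathsf T_i^2p .
\]
Hence
\begin{equation}\label{interp}
\|\mathsf Q_1p-p\|_{L^1}\le\Big\|\sum_i\mathsf T_ip\Big\|_{L^1}+\frac12\sum_i\|\mathsf T_i^2p\|_{L^1}.
\end{equation}
As $E\xi_i=0$, Taylor's formula gives, with an independent copy $\xi_i'$,
\[
\mathsf T_i^2p(x)=E\int_0^1\!\!\int_0^1(1-a)(1-b)\,\partial_{\xi_i}^2\partial_{\xi_i'}^2p(x-a\xi_i-b\xi_i')\,da\,db .
\]
By Lemma~\ref{l1}, its $L^1$ norm is at most $CE|\xi_i|^4$. Put $m_4=\sum_iE|\xi_i|^4$ and $M_3=\sum_iE\xi_i^{\otimes3}$. Taylor's formula also gives
\[
\sum_i\mathsf T_ip=\tfrac12\langle\Cov Z,\nabla^2p\rangle-\tfrac16\langle M_3,\nabla^3p\rangle+\mathrm{rem},\qquad\|\mathrm{rem}\|_{L^1}\le Cm_4 .
\]
For a $3$-tensor $A$ with $\hs A=1$, the Cauchy--Schwarz inequality yields
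\[
\langle A,M_3\rangle\le m_4^{1/2}\Big(\sum_iE\hs{A(\xi_i,\cdot,\cdot)}^2\Big)^{1/2}\le\big(m_4\|\Cov Z\|\big)^{1/2}.
\]
So $\hs{M_3}\le(m_4+\hs{\Cov Z})/2$. Lemma~\ref{l1} and \eqref{interp} finish the proof. \qed

\subsection{Proof of Lemma \ref{l3}}

We may assume $a\le1/2$ and $E|V(X)|^2<\infty$. Then $\Phi(x)=x+V(x)$ is a bi-Lipschitz bijection, and $d(\Phi(X),X)=d(X,\Phi^{-1}(X))$. The density of $\Phi^{-1}(X)$ is $q=(p\circ\Phi)\det(I+\nabla V)$. The power series of the logarithm gives $\log\det(I+\nabla V)\ge\dv V-a^2$. By \eqref{smooth}, $\ell(x+V)\ge\ell(x)+\langle\nabla\ell,V\rangle-L^2|V|^2/2$. Using $E[\mathsf DV]=0$ from \eqref{div}, we find
\[
\mathrm{KL}(p\,\|\,q)\le L^2E|V(X)|^2/2+a^2 .
\]
Pinsker's inequality gives the first claim. For the second take $V(x)=v+(\Gamma^{1/2}-I)x$, and note that $\hs{\Gamma^{1/2}-I}\le\hs{\Gamma-I}$. \qed

\subsection{Proof of Lemma \ref{l4}}

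Expanding $|Su_t|^2$ in an orthonormal basis and using Minkowski's inequality with Assumption~\ref{a1}(b) gives
\begin{equation}\label{mom}
(E|Su_t|^8)^{1/8}\le C\hs{S\Sigma^{1/2}} .
\end{equation}
For martingale differences $\zeta_t$ in a Hilbert space and $q\ge2$, we have $\|\sum_t\zeta_t\|_{L^q}^2\le C_q\sum_t\|\zeta_t\|_{L^q}^2$ \citep{burk}. With $y_t=Y_t-\mu$ and sums over $t,t-\tau\in\mathcal I$,
\[
\Upsilon_\tau=\frac1n\sum\big(u_t\otimes y_{t-\tau}-1_{\{\tau=0\}}\Sigma\big)-\Big(\frac1n\sum u_t\Big)\otimes\bar y-\bar u\otimes\frac1n\sum(y_{t-\tau}-\bar y).
\]
Condition on $(G_t)$ and apply $S$. The terms of the first sum are martingale differences. By \eqref{mom}, their $L^4$ norms are at most $C\hs{S\Sigma^{1/2}}(1+|G_{t-\tau}|)$. In the other two terms, the averages of $Su_t$ have $L^8$ norm at most $Cn^{-1/2}\hs{S\Sigma^{1/2}}$, and the averages of $y_t$ have $L^8$ norm at most $Cg$. The martingale inequality and H\"older's inequality give the claim. \qed

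\subsection{Proof of Lemma \ref{l5}}

Let $\widehat\Lambda$ be the diagonal matrix of the $K$ leading eigenvalues of $\widehat D$. The eigenequation $\widehat\Psi=\widehat D\widehat\Psi\widehat\Lambda^{-1}$ gives
\[
\Delta=\sum_{\tau=1}^{q_0}\Upsilon_\tau\widehat C_\tau^*\widehat\Psi\widehat\Lambda^{-1}(B\widehat\Psi)^{-1}.
\]
On a regular window all factors after $\Upsilon_\tau$ are bounded, which proves the first claim.

By definition, $(\widehat C_0+\lambda I)\beta=\widetilde\Psi\Xi$ for a $K\times K$ matrix $\Xi$. Applying $B$ shows that $\|\Xi\|\le C\|\beta\|$. Put $\gamma=\beta-B^*$. Then $\gamma^*\widetilde\Psi=0$, so $\gamma^*(\widehat C_0+\lambda I)\beta=0$ and
\[
\lambda\hs\gamma^2\le\tr\gamma^*(\widehat C_0+\lambda I)\gamma=-\tr\gamma^*(\widehat C_0+\lambda I)B^* .
\]
Here $\widehat C_0B^*=\Psi B\widehat C_0B^*+\Upsilon_0B^*$, since $\Sigma B^*=0$, and $\gamma^*\Psi=-\gamma^*\Delta$. Hence $\lambda\hs\gamma\le C(\hs\Delta+\hs{\Upsilon_0}+\lambda)$. This is the second claim.

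Finally, applying $P$ to $(\widehat C_0+\lambda I)\beta=\widetilde\Psi\Xi$ gives
\[
(\Sigma+\lambda I)\beta=\Delta\Xi-\Upsilon_0\beta+\lambda\Psi B\beta .
\]
Multiplication by $\lambda^{-1}S_\lambda$ turns the left side into $n^{1/4}\Sigma^{1/2}\beta$. The right side then has Hilbert--Schmidt norm at most $C\|\beta\|(\omega(S_\lambda)+\hs{S_\lambda\Psi})$, which proves the third claim. \qed

\end{document}
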